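\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}

\title{A direct proof of the classification of simple linearly compact $n$-Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\0{\bar{0}}
\def\1{\bar{1}}
\def\N{\mathcal{N}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\Jac{\mathop{\rm Jac}\nolimits}
\def\Wr{\mathop{\rm Wr}\nolimits}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Cantarini and Kac that, for $n>2$, a simple linearly compact $n$-Lie superalgebra over an algebraically closed field of characteristic 0 has zero odd part and is one of four explicit $n$-Lie algebras. No classification of Lie algebras or superalgebras is used. The odd part is eliminated by a trace identity, the finite-dimensional case is settled by an inner derivation of rank two, and the infinite-dimensional case by the Pl\"ucker relations for the characteristic variety of the dual module.
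\end{abstract}

\section*{Introduction}

A vector space $\g$ over a field $\F$, with an alternating $n$-linear bracket, is called an $n$-Lie algebra if each of the operators
$$D(a_1,\dots,a_{n-1}):\ v\mapsto[a_1,\dots,a_{n-1},v]$$
is a derivation of the bracket. This condition is the Filippov-Jacobi identity \cite{F}. The rule of signs extends the notion to superalgebras (Definition \ref{def}).

The basic finite-dimensional example is the vector product algebra $O^n$. It is an $(n+1)$-dimensional space with a non-degenerate symmetric bilinear form and dual bases $\{e_i\}$, $\{e^i\}$, the bracket being
\begin{equation}\label{O}
[e_0,\dots,e_{i-1},e_{i+1},\dots,e_n]=(-1)^ie^i,\qquad i=0,\dots,n.
\end{equation}
Ling \cite{L} showed that for $n>2$ there are no other simple finite-dimensional $n$-Lie algebras over an algebraically closed field of characteristic 0. Infinite-dimensional examples come from two determinants: the Jacobian $\Jac(f_1,\dots,f_n)$ of functions of $n$ variables, whose $j$-th column is $(\partial_1f_j,\dots,\partial_nf_j)$, see \cite{N}, and the Wronskian $\Wr(f_1,\dots,f_n)$ of functions of $n-1$ variables, whose $j$-th column is $(f_j,\partial_1f_j,\dots,\partial_{n-1}f_j)$, see \cite{D}.

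An $n$-Lie superalgebra is linearly compact if, as a topological space, it is a product of finite-dimensional discrete vector spaces and the bracket is continuous. It is simple if the bracket is non-zero and there are no closed ideals except $0$ and $\g$. The purpose of this paper is to give a direct proof of the following result.

\begin{theorem}[Cantarini and Kac \cite{CK}]\label{main}
Let $n>2$ and let $\F$ be algebraically closed of characteristic $0$.
\begin{itemize}
\item[(a)] Up to isomorphism, every simple linearly compact $n$-Lie algebra over $\F$ occurs in the following list:
\begin{itemize}
\item[(i)] $O^n$;
\item[(ii)] $S^n=\F[[x_1,\dots,x_n]]/\F1$ with the bracket $\Jac$;
\item[(iii)] $W^n=\F[[x_1,\dots,x_{n-1}]]$ with the bracket $\Wr$;
\item[(iv)] $SW^n=\F[[x]]^{n-1}$, where the $k$-th component of $[f_1,\dots,f_n]$ is the determinant with $j$-th column $(f_j^1,\dots,f_j^{n-1},\frac{d}{dx}f_j^k)$, and $f_j^1,\dots,f_j^{n-1}$ are the components of $f_j$.
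\end{itemize}
\item[(b)] Every simple linearly compact $n$-Lie superalgebra over $\F$ has zero odd part.
\end{itemize}
\end{theorem}

In (ii) the constants are central and have to be factored out, as in \cite[Remark 4.2]{CK}. In (iv), if each $f_j$ has one non-zero component, the determinant reduces to the formula by which the bracket is defined in \cite{CK}.

The proof in \cite{CK} attaches to $\g$ a $\mathbb Z$-graded Lie superalgebra, bounds its height by a combinatorial computation, and shows, by the super Cartan-Guillemin theorem \cite{FK}, that it is close to simple. It then appeals to the classification of simple linearly compact Lie superalgebras \cite{K1}, \cite{K2}, of their derivations \cite{CK1}, and of their gradings of depth 1 \cite{CK2}. Part (b) is read off from the resulting list. We know of no other proof; in finite dimensions, (b) has also been studied one type of Lie superalgebra at a time, see \cite{BP} and the references there.

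Here we work only with the span $L$ of the operators $D(a_1,\dots,a_{n-1})$, acting on $\g$ and on its continuous dual $M$. Everything follows from one form of the Filippov-Jacobi identity (Lemma \ref{identity}), in three steps.

First, the even operators $D(a_1,\dots,a_{n-1})$ having odd entries span a Lie algebra which acts locally nilpotently on $M$. This gives (b) before anything is classified (Section \ref{S2}). Second, if $\dim\g<\infty$, then $L$ contains a non-nilpotent operator $D(a_1,\dots,a_{n-1})$ of rank 2, which forces $\dim\g=n+1$ (Section \ref{S3}). Third, if $\dim\g=\infty$, then the $L$-module $M$ has a non-zero characteristic variety. Its points are decomposable $(n-1)$-forms on $\g$, and any two of them have $n-2$ common factors. Linear algebra leaves three possibilities (Section \ref{S4}), and in each of them a Taylor expansion is an isomorphism onto $S^n$, $W^n$ or $SW^n$ (Section \ref{S5}).

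Several ingredients have earlier sources. For $n$-Lie algebras, Lemma \ref{identity}(a) amounts to the theorem of Friedmann, Hanlon, Stanley and Wachs \cite{FHSW} that the multilinear double brackets form a Specht module; we include a proof which covers the super case. Lemma \ref{trace} was suggested by the Killing form argument for graded Lie algebras of depth 1, cf.\ \cite{KN}. Section \ref{S3} starts from the action of $L$ on $\g$, as does \cite{L}, and uses the usual construction of Cartan subalgebras, cf.\ \cite{Kas}. Characteristic varieties were applied to linearly compact Lie algebras by Guillemin \cite{G}, and their independence of the filtration is proved as in \cite{B}. The decomposability in Section \ref{S4} is an analogue of that of Nambu-Poisson tensors \cite{AG}, \cite{Ga}. The Taylor map is that of the realization theorem of Guillemin and Sternberg \cite{GS}; a similar map is used for Poisson $n$-Lie algebras in \cite{CCOT}. No result of these papers is assumed.

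\section{Preliminaries on $n$-Lie superalgebras}\label{S1}

Throughout, $n>2$ and $\F$ is algebraically closed of characteristic 0. We write $y^k$ for $k$ entries equal to $y$, and $A^{(i)}$ for the tuple $A$ with its $i$-th entry omitted. The tools we use are textbook material: the theorems of Engel, Lie and Poincar\'e-Birkhoff-Witt (PBW), Cartan subalgebras, Cartan's criteria, elementary representation theory, the Nullstellensatz, Nakayama's lemma, and the Pl\"ucker criterion. The last says that a $k$-form $\xi$ is decomposable if and only if $\sum_i(-1)^i\xi(b_i,c)\,\xi(b^{(i)})=0$ for all $(k+1)$-tuples $b$ and $(k-1)$-tuples $c$.

\begin{definition}\label{def}
Let $\g=\g_{\0}\oplus\g_{\1}$ carry an $n$-linear bracket of parity $\epsilon$ which is anti-commutative, i.e., is multiplied by $-(-1)^{p(a)p(b)}$ when adjacent entries $a,b$ are interchanged. It is an $n$-Lie superalgebra if each $D=D(a_1,\dots,a_{n-1})$ is a derivation of parity $p(D)=\epsilon+\sum p(a_i)$:
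\begin{equation}\label{FJ}
D[b_1,\dots,b_n]=\sum_{i=1}^n(-1)^{p(D)(\epsilon+p(b_1)+\dots+p(b_{i-1}))}[b_1,\dots,Db_i,\dots,b_n].
\end{equation}
\end{definition}

For $\beta\in\Lambda^2\g$ write $\beta\equiv0$ if $[\beta,c_1,\dots,c_{n-2}]=0$ for all $c_j\in\g$.

\begin{lemma}\label{identity}
Let $\g$ have an anti-commutative bracket of parity $\epsilon$.

(a) If $\epsilon=\0$, then (\ref{FJ}) is equivalent to the identity
\begin{equation}\label{key}
\sum_{i=0}^n(-1)^i\,[v_0,\dots,v_{i-1},v_{i+1},\dots,v_n]\wedge v_i\equiv0,
\end{equation}
with the usual extra signs when odd elements are permuted.

(b) If $\epsilon=\1$, then (\ref{FJ}) implies $[[\g,\dots,\g],\g,\dots,\g]=0$.
\end{lemma}

\pf Tensor $\g$ with a Grassmann algebra on infinitely many generators and extend the bracket by the rule of signs. For odd elements $x,y$ of this extension put
$$F(x,y)=[[x^n],y^{n-1}],\qquad F'(x,y)=F(y,x),\qquad \eta=(-1)^{\epsilon+n-1}.$$
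The polarization operators $e=x\partial_y$ and $f=y\partial_x$ generate a locally finite action of $sl_2$ on polynomial maps in $x,y$, and $F$ has weight $\deg_x F-\deg_yF=1$. The bracket is symmetric in odd entries. So, by polarization, (\ref{FJ}) is equivalent to its special case $D=D(y^{n-1})$, $b_i=x$. There the left side is $\eta^{n-1}F$ and the right side is $\eta^{\epsilon}n[Dx,x^{n-1}]=\eta^\epsilon eF'$. Thus (\ref{FJ}) says
\begin{equation}\label{FJ2}
F=\eta\,eF'.
\end{equation}
In the same way (\ref{key}) says that $[[x^n],x,y^{n-2}]=0$, i.e., $eF=0$.

Assume (\ref{FJ2}). Interchanging $x$ and $y$ gives $F'=\eta fF$, so $F=efF=F+feF$. Since $f$ is injective on vectors of weight 3, we get $eF=0$.

Conversely, if $eF=0$, then $F$ is unchanged when a multiple of its first argument is added to the second. Hence
$$F(x+ty,y)=F(x+ty,-x/t)=(-1)^{n-1}\,t\,F(y+x/t,x).$$
The constant terms in $t$ give $F=(-1)^{n-1}eF'$. For $\epsilon=\0$ this is (\ref{FJ2}). For $\epsilon=\1$, together with (\ref{FJ2}), it gives $F=0$. \qed

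Let $L$ be the linear span of the operators $D(A)$, $A=(a_1,\dots,a_{n-1})$. It is a Lie superalgebra, and for even $X\in L$
\begin{equation}\label{comm}
[X,D(A)]=\sum_iD(a_1,\dots,Xa_i,\dots,a_{n-1}).
\end{equation}
In an $n$-Lie algebra we shall use two instances of (\ref{key}). For the tuple $(A,u,v)$ and $h=D(A)$ it reads
\begin{equation}\label{pair}
hu\wedge v+u\wedge hv\equiv\sum_i\pm[A^{(i)},u,v]\wedge a_i .
\end{equation}
For the tuple $(b_1,\dots,b_n,v)$, bracketed with an $(n-2)$-tuple $c$, it gives the operator identity
\begin{equation}\label{plucker}
\sum_i(-1)^iD(b_i,c)\,D(b^{(i)})=\pm D([b_1,\dots,b_n],c)\in L .
\end{equation}

Now let $\g$ be linearly compact and let $M$ be its continuous dual. Then $\g$ is the full dual of $M$, and $E\mapsto E^\perp$ is a bijection between subspaces of $M$ and closed subspaces of $\g$. A continuous linear map of linearly compact spaces has closed image, and is a homeomorphism if it is bijective. We let $L$ act on $M$ on the right, $\alpha X=\alpha\circ X$, and put
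$$d\alpha(v_1,\dots,v_n)=\alpha([v_1,\dots,v_n]),\qquad\alpha\in M.$$
A continuous multilinear form on $\g$ factors through a finite-dimensional quotient. (It vanishes when all arguments lie in a suitable open subspace; apply induction to the finitely many forms obtained by fixing one argument in a basis of a complement.) Applying this to $d\alpha$, we see that $\alpha L$ is finite-dimensional for every $\alpha\in M$.

If $\g$ is simple, then $M$ is an irreducible $L$-module, and $[\g,\dots,\g]$ is dense in $\g$. By Lemma \ref{identity}(b) the bracket is then even.

We need one more general fact.

\begin{lemma}\label{nil}
Let $\mathfrak a$ be a Lie algebra, $V$ a finite-dimensional $\mathfrak a$-module, and $\mathfrak a_V$ the image of $\mathfrak a$ in $gl(V)$. Let $\pi$ be a homomorphism of $\mathfrak a$-modules from a finite direct sum of tensor products $W_1\otimes\dots\otimes W_r$ of finite-dimensional modules onto $\mathfrak a_V$. If all the operators $\pi(w_1\otimes\dots\otimes w_r)$ are nilpotent, then so are all elements of $\mathfrak a_V$.
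\end{lemma}

\pf We may assume that $\dim\mathfrak a<\infty$. Let $\mathfrak t$ be a Cartan subalgebra. Its image $\mathfrak t_V$ is the generalized zero weight space of $\mathfrak a_V$. So it is spanned by operators $\pi(w_1\otimes\dots\otimes w_r)$, where the $w_j$ are generalized weight vectors whose weights add up to 0. By Lie's theorem all weights of $\mathfrak t$ on $V$ vanish. Hence the same holds on $gl(V)$, and $\mathfrak a_V=\mathfrak t_V$. \qed

\section{Proof of Theorem \ref{main}(b)}\label{S2}

Let $\g$ be a simple linearly compact $n$-Lie superalgebra. For an even number $k$ with $2\le k\le n-1$ and a tuple $c$ of $n-1-k$ even elements, let $I_c$ be the span of the operators $D(y_1,\dots,y_k,c)$, $y_i\in\g_{\1}$. These are even, symmetric in the $y_i$, and annihilate the entries of $c$. Hence $I_c$ is a Lie algebra, spanned by the operators $D(y^k,c)$. Let $I$ be the sum of all the $I_c$, for all $k$. By (\ref{comm}) it is an ideal of $L_{\0}$.

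\begin{lemma}\label{square}
Each $h=D(y^k,c)$ satisfies $h^2=0$.
\end{lemma}

\pf Write (\ref{key}) for the tuple $(y^{k+1},c,v)$ and bracket it with $(y^{k-1},c)$. The terms in which an entry of $c$ is repeated vanish, and we are left with $(k+1)h^2v=\pm D(hy,y^{k-1},c)v$. But $kD(hy,y^{k-1},c)=[h,h]=0$ by (\ref{comm}). \qed

\begin{lemma}\label{trace}
Let $W$ be a finite-dimensional vector space with a symmetric $(k+1)$-linear product, such that all the operators $R(w_1,\dots,w_k):w\mapsto(w_1,\dots,w_k,w)$ are derivations. Then their span $\mathfrak r$ is a solvable Lie algebra.
\end{lemma}

\pf Fix $y\in W$, let $h=R(y^k)$, and define $p:W\to\mathfrak r$ and $q:\mathfrak r\to W$ by $p(w)=R(w,y^{k-1})$, $q(X)=Xy$. Since $[X,h]=kp(Xy)$, we have $\ad h=-kpq$. For $Y\in\mathfrak r$, the symmetry of the product gives
$$q\,(\ad Y)\,p(w)=Yp(w)y-p(w)Yy=Yhw-p(Yy)w .$$
The operator $p(Yy)=\frac1k[Y,h]$ is traceless. Therefore
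$$\tr_{\mathfrak r}(\ad Y\ad h)=-k\tr_W(Yh).$$
The elements $h$ span $\mathfrak r$, so the trace form of the faithful module $\mathfrak r\oplus W^{\oplus k}$ is zero. By Cartan's criterion $\mathfrak r$ is solvable. \qed

\begin{lemma}\label{invariant}
Every non-zero $I$-stable subspace of $M$ contains an element $\phi\neq0$ with $\phi I=0$.
\end{lemma}

\pf For $\alpha\in M$ the subalgebra $\{X\in I\mid\alpha X=0\}$ has finite codimension in $I$. By Lemma \ref{square} it has a complement with a basis of elements of square zero, so $\alpha U(I)$ is finite-dimensional by PBW. By Engel's theorem it is now enough to prove that $I$ acts by nilpotent operators on $V=\g/E^\perp$, for each finite-dimensional $I$-stable $E\subset M$. Note that the operator induced by $D(A)$ on $V$ vanishes as soon as one entry of $A$ lies in the open subspace $(EL)^\perp$.

Fix $c$, and let $W_0$ consist of all $w\in\g_{\1}$ such that $D(w,y_2,\dots,y_k,c)$ is zero on $V$ for all odd $y_i$. It is $I_c$-stable and has finite codimension in $\g_{\1}$. So the symmetric product $[y_1,\dots,y_k,c,y_{k+1}]$ descends to $W=\g_{\1}/W_0$, and by Lemma \ref{trace} the image of $I_c$ in $gl(W)$ is solvable. By (\ref{comm}), an element of $I_c$ which is zero on $W$ commutes on $V$ with all of $I_c$. Hence the image of $I_c$ in $gl(V)$ is solvable too. It is spanned by nilpotent operators, so by Lie's theorem it consists of nilpotent operators.

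Finally, choose a finite-dimensional graded $I$-stable subspace $E'\supset EL$ and put $\bar\g=\g/E'^\perp$. Then $D$ induces a homomorphism from $\bigoplus_k\bar\g_{\1}^{\otimes k}\otimes\bar\g_{\0}^{\otimes(n-1-k)}$ onto the image of $I$ in $gl(V)$, and Lemma \ref{nil} applies. \qed

\noindent{\bf Proof of Theorem \ref{main}(b).} Suppose that $\g_{\1}\ne0$. Let $B$ be the span of the brackets $[y^n]$, $y\in\g_{\1}$, if $n$ is even, and let $B=0$ if $n$ is odd. The subspace $\g_{\1}+B+I\g_{\0}$ is $L_{\0}$-stable and contains every bracket with an odd entry. So it is a non-zero ideal, and is dense. Hence $I$ kills no non-zero element of the annihilator of $\g_{\1}+B$ in $M$. By Lemma \ref{invariant} this annihilator is zero, i.e., $B$ is dense in $\g_{\0}$.

If $n$ is even, $y$ is odd and $c_1,\dots,c_{n-2}$ are even, then (\ref{key}) for $(y^n,c_1)$ gives
$$D([y^n],c_1,\dots,c_{n-2})=\pm n\,D([y^{n-1},c_1],y,c_2,\dots,c_{n-2})\in I .$$
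Thus $D(B,\g_{\0},\dots,\g_{\0})\subset I$ for every $n>2$. By Lemma \ref{invariant} there is an odd $\psi\ne0$ in $M$ with $\psi I=0$. By continuity $\psi$ is also killed by $D(\g_{\0},\dots,\g_{\0})$, hence by $L_{\0}$. But an odd bracket has an odd entry, and so lies in $L_{\0}\g_{\1}$. Therefore $\psi$ vanishes on the dense subspace $[\g,\dots,\g]$, a contradiction. \qed

\section{Classification in the finite-dimensional case}\label{S3}

Let $\g$ be a simple finite-dimensional $n$-Lie algebra. Then $L$ acts irreducibly on $\g$ and contains no non-zero scalars, since these are not derivations. So $L$ is semisimple, and the form $\tr_\g(XY)$ is non-degenerate on it.

Fix a total order on the additive group of $\F$. Given a non-nilpotent operator $h=D(A)$, let $\g=\bigoplus\g^\mu$ and $L=\bigoplus L^\mu$ be the decompositions into generalized eigenspaces of $h$ and $\ad h$. The entries of $A$ lie in $\g^0$.

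\begin{lemma}\label{weights}
(a) For $\mu\ne0$ we have $\dim L^\mu\le(n-1)\dim\g^\mu$, and $\g^\mu\neq0$ implies $\g^{-\mu}\ne0$.

(b) Let $\lambda>0$ be the largest eigenvalue of $h$. Then $\g^\lambda$ is an irreducible $L^0$-module, $\g=U(L^{<0})\g^\lambda$, and $\g^\lambda\wedge\g^\mu\equiv0$ for $\mu>0$. The same holds for $-\lambda$, with the order reversed.
\end{lemma}

\pf By (\ref{comm}), $L^\mu=[L^\mu,h]\subset\sum_iD(A^{(i)},\g^\mu)$, which gives the inequality. If $0\ne v\in\g^\mu$, then $D(A^{(1)},v)a_1=\pm hv\ne0$, so $L^\mu\ne0$. The trace form pairs $L^\mu$ with $L^{-\mu}$, so $\g^{-\mu}\ne0$ by the inequality. This proves (a).

If $V\subset\g^\lambda$ is a non-zero $L^0$-submodule, then $\g=U(L)V=U(L^{<0})V$ by PBW, whence $V=\g^\lambda$. For $u\in\g^\lambda$ and $v\in\g^\mu$, $\mu>0$, the right side of (\ref{pair}) is zero because $\g^{\lambda+\mu}=0$. Since $h$ is invertible on $\g^\lambda\wedge\g^\mu$, (b) follows. \qed

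\begin{proposition}\label{finite}
$\g$ is isomorphic to $O^n$.
\end{proposition}

\pf By Lemma \ref{nil} some $h=D(A)$ is not nilpotent. Choose it with $\dim\g^0$ minimal.

We first show that $\dim\g^{\pm\lambda}=1$. Let $B$ be an $(n-1)$-tuple in the subalgebra $\g^0$. The operator $D((1-t)A+tB)$ preserves $\g^0$, and is invertible on $\g/\g^0$ for almost all $t$. By minimality it is nilpotent on $\g^0$ for these $t$, hence also for $t=1$. By Lemma \ref{nil} the Lie algebra $\mathfrak d=D(\g^0,\dots,\g^0)$ acts on $\g^0$ by nilpotent operators, so it is nilpotent by (\ref{comm}). Now $L^0$ is spanned by $\mathfrak d$ and by operators $D(B)$ with an entry in $\g^{>0}$, and the latter kill $\g^\lambda$. So $\g^\lambda$ is an irreducible $\mathfrak d$-module, and $\g^\lambda=\F x$ by Lie's theorem. Likewise $\g^{-\lambda}=\F y$.

Let $C=\{v\in\g\mid[x,y,v,\g,\dots,\g]=0\}$. By Lemma \ref{weights}(b) it contains all $\g^\mu$, $\mu\ne0$. For $z\in\g^0$ we have $[A^{(i)},x,z]\in\F x$, so (\ref{pair}) gives $x\wedge(h+\lambda)z\equiv x\wedge a$ for some $a\in\sum\F a_i$. As $h+\lambda$ is invertible on $\g^0$, we obtain $\g=C+\sum\F a_i$. Thus $C$ has codimension at most $n-1$.

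Since $L^{<0}y=0$, the submodule of $\g\otimes\g$ generated by $x\otimes y$ contains $\g\otimes y$, and so is all of $\g\otimes\g$. Hence $x\wedge y\not\equiv0$, and
$$D(x,y,\g,\dots,\g)=D(x,y,\g^0,\dots,\g^0)$$
is a non-zero ideal of $L^0$. It cannot consist of nilpotent operators. Otherwise it would kill the composition factors of the $L^0$-module $\g$, and lie in the kernel of the trace form, which is non-degenerate on $L^0$. By Lemma \ref{nil} some $h'=D(x,y,c_1,\dots,c_{n-3})$ is not nilpotent. The $c_j$ are then independent modulo $C$, and $h'$ kills both $C$ and the $c_j$. So $h'$ has rank at most 2.

Apply Lemma \ref{weights} to $h'$ in place of $h$. The non-zero eigenvalues are $\pm\lambda'$, each of multiplicity 1. In the corresponding decompositions $L^{<0}=L^{-\lambda'}$ has dimension at most $n-1$, hence so has $\g^0=L^{-\lambda'}\g^{\lambda'}$. Therefore $\dim\g\le n+1$.

The bracket $\Lambda^n\g\to\g$ is surjective, so $\dim\g=n+1$ and the bracket is bijective. Take a basis $\{e_i\}$ and define a second basis $\{e^i\}$ by (\ref{O}). By (\ref{key}) and bijectivity, $\sum e^i\wedge e_i$ has zero product with $\Lambda^{n-2}\g$, so it is zero. Thus the bilinear form for which the two bases are dual is symmetric. \qed

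\section{The main construction}\label{S4}

From now on $\g$ is an infinite-dimensional simple linearly compact $n$-Lie algebra.

We view $\Lambda^kM$ as the space of continuous alternating $k$-forms on $\g$, and write $\iota_b$ for contraction with a vector or a tuple $b$. The {\em support} $E_\omega\subset M$ of a $k$-form $\omega$, or of a space of $k$-forms, is the span of all $(k-1)$-fold contractions. It is the smallest subspace $E$ such that $\omega$ lies in $\Lambda^kE$. For instance, the support of $d\alpha$ is $\alpha L$. A linear function $\zeta$ on $L$ is identified with the $(n-1)$-form $\zeta(D(A))$.

Let $\N\subset\Lambda^2M$ be the space of 2-forms which vanish on the left side of (\ref{key}) for all $v_0,\dots,v_n$. By (\ref{key}), $\N$ contains all $(n-2)$-fold contractions of the forms $d\alpha$. Evaluating the definition, we find:
\begin{equation}\label{N}
\sum_j\alpha_j\wedge\beta_j\in\N\quad\Longleftrightarrow\quad\sum_j(\beta_j\wedge d\alpha_j-\alpha_j\wedge d\beta_j)=0 .
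\end{equation}

Let $E\ne0$ be a finite-dimensional subspace of $M$, and let $L_E=\{X\in L\mid EX\subset E\}$. Since $EL$ is finite-dimensional, $L_E$ has finite codimension in $L$, and
\begin{equation}\label{perp}
L_E^\perp=\mbox{span}\,\{\iota_vd\alpha\mid\alpha\in E,\ v\in E^\perp\}\subset\Lambda^{n-1}M.
\end{equation}
Put $M_r=E\,U_r(L)$, where $U_r(L)$ is the standard filtration of $U(L)$. The $M_r$ are finite-dimensional and $L_E$-stable, and their union is $M$. So $\gr M$ is an $S(L)$-module generated by $E$, on which $L_E\subset S^1(L)$ acts by zero. In other words, it is a finitely generated module over the polynomial ring $S(L/L_E)$. The {\em characteristic variety} $Z\subset L_E^\perp$ is the zero set of the annihilator of $\gr M$. Let $P$ be the linear span of $Z$.

\begin{lemma}\label{Z}
The cone $Z$ is non-zero, does not depend on $E$, and consists of decomposable forms. The space $P$ is stable under every $L_E$.
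\end{lemma}

\pf We have $Z\ne0$ because $\dim\gr M=\infty$. If $M'_r$ is the filtration defined by another subspace, then $M_r\subset M'_{r+c}$ and $M'_r\subset M_{r+c}$ for some $c$ and all $r$. If the symbol of $u\in U_j(L)$ kills $\gr M$, then $M_ru^s\subset M_{r+js-s}$, so $M'_ru^s\subset M'_{r+js-1}$ for $s=2c+1$. Hence the two annihilators have the same radical.

By (\ref{plucker}) the element $\sum_i(-1)^iD(b_i,c)D(b^{(i)})$ of $S^2(L)$ kills $\gr M$. So every $\xi\in Z$ satisfies the Pl\"ucker relations.

An element $X\in L_E$ preserves the filtration. Therefore the annihilator of $\gr M$ is stable under the derivation $\ad X$ of $S(L)$, and, the characteristic being 0, so is its radical. By the Nullstellensatz the radical meets $L$ in $P^\perp$. Hence $P$ is $X$-stable. \qed

Let $H$ be the stabilizer in $L$ of the support $E_P$, and let $Q=H^\perp$. Thus $P\subset Q$. For $0\ne\xi\in Z$, the support $E_\xi$ has dimension $n-1$.

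\begin{lemma}\label{H}
(a) $L_E\subset H$ for every finite-dimensional $E\ne0$. In particular, $Q=L_E^\perp$ if $E$ is $H$-stable, and each $X\in L\setminus H$ is injective on $M$ and surjective on $\g$.

(b) $E_Q\subset\alpha L$ for every non-zero $\alpha\in M$.

(c) If $0\ne\xi\in Z$, then $\Lambda^2E_\xi\subset\N$ and $\Lambda^2E_\xi\wedge Q=0$.

(d) If $0\ne\xi\in Z$ and $E\neq 0$ is finite-dimensional, there exist $k\in E^\perp$ and $0\ne w\in E^*$ with
\begin{equation}\label{kw}
\alpha(Xk)=w(\alpha)\,\xi(X)\qquad\mbox{for all }\alpha\in E,\ X\in L.
\end{equation}
If $\dim E\ge2$, then for any such pair $k\in E_Q^\perp$, and $\alpha H\supset E_\xi$ whenever $w(\alpha)\ne0$.
\end{lemma}

\pf (a) $L_E$ preserves $P$, hence its support. For injectivity take $E=\F\alpha$; surjectivity follows by duality.

(b) If $v\in(\alpha L)^\perp$, then $\alpha D(v,b)=0$ for all $(n-2)$-tuples $b$. By (a), $D(v,b)\in H$. This means that $\iota_vQ=0$, i.e., $v\in E_Q^\perp$.

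(c) Let $\alpha,\beta\in E_\xi$ be independent. The form $\alpha\wedge\beta$ is a contraction of $\xi$, so it lies in $\N$ by (\ref{perp}). Let $A$ be an $(n-1)$-tuple in $\ker\alpha\cap\ker\beta$. Applying $\alpha\wedge\beta$ to (\ref{pair}), we see that $D(A)$ kills $\alpha\wedge\beta$. So $D(A)$ preserves $\F\alpha+\F\beta$, and lies in $H$. Thus every $\zeta\in Q$ vanishes on $\ker\alpha\cap\ker\beta$, which is equivalent to $\alpha\wedge\beta\wedge\zeta=0$.

(d) Use the filtration defined by $E$. Since $\xi\in Z$, Nakayama's lemma provides a non-zero linear function $\chi$ on $\gr M$ with $\chi(mX)=\xi(X)\chi(m)$. Its restriction $w$ to the generating subspace $E$ is non-zero. Take for $k$ a linear function on $M$ which vanishes on $M_0=E$ and induces $\chi$ on $M_1/M_0$. Then (\ref{kw}) holds.

If $\dim E\ge2$, then $w(\alpha_0)=0$ for some $\alpha_0\ne0$, so $k\in(\alpha_0L)^\perp\subset E_Q^\perp$. Hence $D(k,b)\in H$ for all $b$. By (\ref{kw}), $\alpha D(k,b)=\pm w(\alpha)\iota_b\xi$, and the $\iota_b\xi$ span $E_\xi$. \qed

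\begin{proposition}\label{three}
One of the following holds:
\begin{itemize}
\item[(S)] $\dim E_P=n$ and $P=\Lambda^{n-1}E_P$;
\item[(W)] there is an $H$-stable line $\F\phi\subset M$ such that $d\phi$ is decomposable and $\phi\in\phi L$;
\item[(SW)] $Q=\F\xi$ for some $\xi\in Z$.
\end{itemize}
\end{proposition}

\pf By Lemma \ref{H}(c), any two of the spaces $E_\xi$ meet in dimension at least $n-2$. The intersection of all of them is $E_\cap=\{\alpha\in M\mid\alpha\wedge P=0\}$, which is $H$-stable.

\smallskip\noindent{\em Case 1: $E_\cap=0$.} Take two distinct spaces of the family, with sum $T$ and intersection $C$, of dimensions $n$ and $n-2>0$. Any member not contained in $T$ meets $T$ exactly in $C$. Some member does not contain $C$. It lies in $T$, and would meet a member not contained in $T$ in dimension less than $n-2$. So all members lie in $T$, and $E_P=T$. Under the identification $\Lambda^{n-1}T\cong T^*$ we have $E_\xi=\ker\xi$. Hence $E_\cap=0$ means that $Z$ spans $\Lambda^{n-1}T$, and (S) holds.

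\smallskip\noindent{\em Case 2: $E_\cap$ contains an $H$-stable line $\F\phi$.} Put $\rho=d\phi$, which is non-zero, and fix $0\ne\xi\in Z$. For $v\in\ker\phi$ we have $\iota_v\rho\in Q$ by (\ref{perp}). Let $\gamma=\alpha\wedge\beta\ne0$ with $\alpha,\beta\in E_\xi$. By Lemma \ref{H}(c), $\iota_v\rho$ vanishes on $\ker\alpha\cap\ker\beta$. Hence so does $\rho$, since every $n$-dimensional subspace meets $\ker\phi$. Thus $\gamma\wedge\iota_v\rho=0$ and $\gamma\wedge\rho=0$, and consequently
$$\iota_v\gamma\wedge\rho=0\qquad(v\in\ker\phi).$$
Taking $\alpha=\phi$ we get $\phi\wedge\rho=0$, so $\phi\in\phi L$. If $n\ge4$, the elements $\iota_v\gamma$ span $E_\xi$. Then $\rho$ is divisible by the decomposable $(n-1)$-form $\xi$, and is decomposable.

If $n=3$, choose $a$ with $\phi(a)=1$. Then $\rho=\phi\wedge\pi$, where $\pi=\iota_a\rho\in\N$. For $v\in\ker\phi$ we also have $\phi\wedge\iota_v\pi=-\iota_v\rho\in\N$. So by (\ref{N}), $\phi\wedge d\beta=\beta\wedge\rho$ for all $\beta\in E_\pi$. Write $\pi=\sum\alpha_j\wedge\beta_j$ with $\alpha_j,\beta_j\in E_\pi$. By (\ref{N}) again,
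$$0=\phi\wedge\sum_j(\beta_j\wedge d\alpha_j-\alpha_j\wedge d\beta_j)=2\pi\wedge\rho .$$
Contracting with $a$ gives $\pi\wedge\pi=0$, so $\pi$ and $\rho$ are decomposable. Thus (W) holds for all $n$.

\smallskip\noindent{\em Case 3: $E_\cap$ contains an irreducible $H$-submodule $E$ of dimension at least $2$.} By Lemma \ref{H}(d), $E=E_\xi$ for every non-zero $\xi\in Z$, so $P=\F\xi$. The functions $w$ which occur in (\ref{kw}) for some $k\in E^\perp$ form a non-zero subspace of $E^*$. It is $H$-stable, as we see on replacing $k$ by $Yk$, $Y\in H$. So it is all of $E^*$. Hence for each $0\ne\alpha\in E$ there is a pair $(k,w)$ with $w(\alpha)\ne0$. By Lemma \ref{H}(d), $\alpha H=E$ and $k\in E_Q^\perp$.

The hyperplane $H'=\ker\xi\supset H$ of $L$ is spanned by the operators $D(v,b)$ with $v\in E^\perp$. As $\alpha D(v,b)$ is a contraction of $\iota_vd\alpha\in Q$, we have linear maps
$$T_\alpha:H'/H\to E_Q/E,\qquad X\mapsto\alpha X\qquad(\alpha\in E).$$
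We claim that $T_\alpha$ is bijective for $\alpha\ne0$. If $\alpha X\in E=\alpha H$, then $\alpha(X-Y)=0$ for some $Y\in H$, and $X\in H$ by Lemma \ref{H}(a). Next, by Lemma \ref{H}(b) every element of $E_Q$ has the form $\alpha X$ with $X\in L$. Evaluating it on $k$ gives $w(\alpha)\xi(X)=0$, so $X\in H'$. This proves the claim.

Therefore $\det T_\alpha$ is a homogeneous polynomial on $E$, of degree $\dim H'/H$, with no zeros other than $0$. Since $\dim E\ge2$, its degree is 0. Thus $H=H'$, and (SW) holds. \qed

\section{Classification in the infinite-dimensional case}\label{S5}

In each case of Proposition \ref{three} we construct a continuous homomorphism $v\mapsto\hat v$ of $\g$ onto the algebra of the same name. It is then an isomorphism, because $\g$ is simple. Its image is closed, so surjectivity follows from density.

\begin{proposition}\label{SW}
In case (SW), $\g\cong SW^n$.
\end{proposition}

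\pf Write $\xi=\alpha_1\wedge\dots\wedge\alpha_{n-1}$, choose $a_j\in\g$ with $\alpha_i(a_j)=\delta_{ij}$, and put $X=D(A)$. Then $X\notin H$, and $E_\xi=E_P$ is $H$-stable. For $v\in E_\xi^\perp$ we have $\iota_vd\alpha_i\in Q=\F\xi$, so $d\alpha_i$ vanishes when two of its arguments lie in $E_\xi^\perp$. Comparing values on the tuples $(A,v)$, we obtain
\begin{equation}\label{dalpha}
d\alpha_i=\alpha_1\wedge\dots\wedge\alpha_{n-1}\wedge\alpha_iX .
\end{equation}
Let $\hat v\in\F[[x]]^{n-1}$ have components $\alpha_i(e^{xX}v)$. Then $\widehat{Xv}=\frac d{dx}\hat v$. Since $e^{xX}$ is an automorphism of $\g[[x]]$, (\ref{dalpha}) says that $v\mapsto\hat v$ is a homomorphism to $SW^n$. The image contains the constant vectors $\hat a_j$. As $X$ is surjective, it contains an antiderivative of each of its elements. Hence it contains all polynomial vectors, and is dense. \qed

The other two cases are treated together. Put $m=n$ in case (S) and $m=n-1$ in case (W).

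\begin{lemma}\label{data}
There exist a linearly compact $n$-Lie algebra $\tilde\g$, equal to $\g$ in case (W) and to a central extension $\g\oplus\F z$ in case (S), a continuous linear function $\phi$ on $\tilde\g$, and elements $X_1,\dots,X_m$ of the Lie algebra $\tilde L=D(\tilde\g,\dots,\tilde\g)$, such that:

(a) the support $\phi\tilde L$ of $d\phi$ has the basis $\phi X_1,\dots,\phi X_n$ in case (S), and the basis $\phi,\phi X_1,\dots,\phi X_{n-1}$ in case (W);

(b) the linear forms $\ell_\xi=\sum_i\xi(X_i)x_i$, $\xi\in Z$, span all linear forms in $x_1,\dots,x_m$.

\noindent Here $\xi$ is regarded as a function on $\tilde L$ through the surjection $\tilde L\to L$.
\end{lemma}

\pf In case (S), let $\omega$ span $\Lambda^nE_P$, and give $\tilde\g=\g\oplus\F z$ the bracket
$$[v_1,\dots,v_n]+\omega(v_1,\dots,v_n)z,\qquad z\mbox{ central}.$$
The contractions of $P=\Lambda^{n-1}E_P$ span $\Lambda^2E_P$, so $\Lambda^2E_P\subset\N$ by Lemma \ref{H}(c). Hence the new bracket satisfies (\ref{key}), and $\tilde\g$ is an $n$-Lie algebra by Lemma \ref{identity}. Let $\phi$ be the coefficient of $z$, so that $d\phi=\omega$. Take an $n$-tuple $b$ with $\omega(b)=1$ and put $X_i=D(b^{(i)})$. Then (a) is clear, and (b) holds because $Z$ spans $\Lambda^{n-1}E_P$.

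In case (W), $\phi L$ has dimension $n$ and contains $\phi$, and $H=L_{\F\phi}$. Choose $a_0,\dots,a_{n-2}\in\g$, independent as functions on $\phi L$, with $\phi(a_i)=\delta_{i0}$. Then $\phi D(a_0,\dots,a_{n-2})$ is non-zero and vanishes at $a_0$. So $D(a_0,\dots,a_{n-2})$ is not in $H$, and is surjective. Thus there is an $a_{n-1}$ with
$$[a_0,a_1,\dots,a_{n-1}]=a_0,$$
and after subtracting a multiple of $a_0$ we have $\phi(a_{n-1})=0$. Define operators $h,X_1,\dots,X_{n-1}$ by replacing $a_0,a_1,\dots,a_{n-1}$, respectively, by a variable in this bracket. Then $\phi,\phi X_1,\dots,\phi X_{n-1}$ is the basis of $\phi L$ dual to the $a_i$. This gives (a), and also $L=H\oplus\sum\F X_i$ and $\phi h=\phi$.

By (\ref{comm}), $[h,X_i]=X_i$, so $h$ multiplies $\phi X_{i_1}\cdots X_{i_s}$ by $1-s$. In the filtration defined by $\F\phi$, these elements with $s\le r$ span $M_r$. Suppose that $X=\sum t_iX_i$ vanishes on $Z$. By the Nullstellensatz $\phi X^r\in M_{r-1}$ for some $r$, and comparing eigenvalues of $h$ gives $\phi X^r=0$. Then $X\in H$ by Lemma \ref{H}(a), so all $t_i=0$. This proves (b). \qed

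\begin{proposition}\label{SandW}
In case (S), $\g\cong S^n$. In case (W), $\g\cong W^n$.
\end{proposition}

\pf Let $\Delta$ stand for $\Jac$ in case (S) and for $\Wr$ in case (W). The operator $g=\exp(\sum x_iX_i)$ is an automorphism of $\tilde\g[[x_1,\dots,x_m]]$. Put
$$\hat v=\phi(gv)\in\F[[x_1,\dots,x_m]],\qquad v\in\tilde\g .$$
We have $\partial_ig=Y_ig$, where
$$Y_i=\sum_{s\ge0}\frac{(\ad\sum x_jX_j)^s}{(s+1)!}X_i$$
is a series with coefficients in $\tilde L$ and constant term $X_i$. Hence $\partial_i\hat v=\phi Y_i(gv)$. By Lemma \ref{data}(a), the $\phi Y_i$, preceded by $\phi$ in case (W), form a basis of $(\phi\tilde L)[[x_1,\dots,x_m]]$. So $d\phi$ is their exterior product times an invertible series $c$. Evaluating on $gv_1,\dots,gv_n$, we get
\begin{equation}\label{hom}
[v_1,\dots,v_n]^{\wedge}=c\,\Delta(\hat v_1,\dots,\hat v_n).
\end{equation}

Let $B$ be the span of the lowest degree terms of the series $\hat v$. By (\ref{hom}) it is closed under $\Delta$. We claim that $\ell_\xi^r\in B$ for all $0\ne\xi\in Z$ and $r\ge0$.

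Filter the dual of $\tilde\g$ by $\tilde M_r=\phi\,U_r(\tilde L)$. In case (W) this is the filtration of $M$ defined by $\F\phi$. In case (S), $\tilde M_r=\F\phi\oplus M_{r-1}$, where $M$ is filtered using $E_P$. In both cases $\gr M$ is a submodule of the cyclic $S(\tilde L)$-module $\gr\tilde M$. So an element of $S^r(\tilde L)$ which kills the generator $\phi$ kills $\gr M$, and vanishes at $\xi$. Therefore
$$\phi T_1\cdots T_r\mapsto\xi(T_1)\cdots\xi(T_r),\qquad T_j\in\tilde L,$$
is a well-defined linear function on $\tilde M_r/\tilde M_{r-1}$. It is given by some $v\in\tilde M_{r-1}^\perp$, and $\hat v=\ell_\xi^r/r!+\mbox{higher terms}$. This proves the claim.

By Lemma \ref{data}(b), after a linear change of variables $B$ contains all powers $x_i^r$. For $i\ne j$, apply $\Delta$ to $x_i^2$, an element $f\in B$, the variables $x_l$ with $l\ne i,j$, and, in case (W), the element 1. The result is $\pm2x_i\partial_jf$. So $B$ is stable under $sl_m$, which acts irreducibly on the polynomials of each degree. Hence $B$ contains all polynomials, and the map $v\mapsto\hat v$ has dense image.

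Finally, replace the variable $x_1$ by $\int_0^{x_1}c^{-1}dx_1$. By the chain rule, (\ref{hom}) holds in the new variables with $c=1$. In case (W) we have obtained a homomorphism of $\g$ onto $W^n$. In case (S), $\hat z=1$, and we obtain a homomorphism of $\g=\tilde\g/\F z$ onto $S^n$. \qed

\noindent{\bf Proof of Theorem \ref{main}(a).} If $\dim\g<\infty$, apply Proposition \ref{finite}. Otherwise apply Propositions \ref{three}, \ref{SW} and \ref{SandW}. \qed

\end{document}
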